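# The central limit theorem for the extremogram under the optimal strong mixing rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Davis and Mikosch proved a central limit theorem for the number of visits of a strongly mixing sequence to a rare set. With sample size $n$, visit probability of order $1/m$ and $k=n/m$, their theorem and its refinements require at least $k\,\alpha(m)\to0$. We show that $\alpha(m)\log k\to0$ suffices, together with a condition on variances only. For $m=\lceil n^\gamma\rceil$ this replaces polynomial mixing rates by $\alpha(h)=o(1/\log h)$. This rate is optimal: the theorem fails for a pairwise independent Pareto sequence with $\alpha(h)=O(1/\log h)$. As a special case, Davis and Mikosch's theorem holds under their condition (M) alone.

## 1. Setting and known results

Let $(X_t)_{t\in\mathbb Z}$ be strictly stationary, with strong mixing coefficients
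$$\alpha(h)=\sup\{|P(E\cap F)-P(E)P(F)|:\ E\in\sigma(X_t,t\le0),\ F\in\sigma(X_t,t\ge h)\}.$$
The sample size $n$ may run through any sequence of integers. We assume $m=m_n\to\infty$ and $k=n/m\to\infty$. Let $\xi_t=f_n(X_t)\in[0,1]$ and
$$S_n=k^{-1/2}\sum_{t=1}^n(\xi_t-E\xi_t).$$
Our standing assumption is

**(R)** $mE\xi_0=O(1)$, and $\tau_h=\lim_n mE\xi_0\xi_h$ exists for every $h\ge0$.

Put $\sigma^2=\tau_0+2\sum_{h\ge1}\tau_h$.

In Davis and Mikosch [DM], $(X_t)$ is regularly varying in $\mathbb R^d$, $P(|X_0|>a_m)\sim1/m$, and $\xi_t=1\{X_t/a_m\in C\}$ for a continuity set $C$ bounded away from zero. Then (R) holds. Their basic assumption is

**(M)** There are integers $r=r_n\to\infty$ with $r=o(m)$ and $m\sum_{h\ge r}\alpha(h)\to0$, such that for all $\epsilon>0$
$$\lim_{H\to\infty}\limsup_n\ m\sum_{h=H}^{r}P(|X_0|>\epsilon a_m,\ |X_h|>\epsilon a_m)=0. \tag{1}$$

Their main result [DM, Theorem 3.2] is that $S_n\Rightarrow N(0,\sigma^2)$ under (M) and two further conditions:

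* $k\,\alpha(r)\to0$;
* either $m=o(n^{1/3})$, or both $m^4n^{-1}\sum_{h=r}^m\alpha(h)\to0$ and $mr^3/n\to0$.

To my knowledge, the best general results for such sums are those of Rootzén, Leadbetter and de Haan [RLH], Drees and Rootzén [DR], Drees [Dr], Kulik, Soulier and Wintenberger [KSW], and Kulik and Soulier [KS]. They use blocks of length $r$ and gaps of length $l=o(r)$, and assume
$$(n/r)\,\alpha(l)\to0, \tag{2}$$
usually with the larger $\beta$-mixing coefficient in place of $\alpha$. A Lindeberg condition for the block sums is either assumed, or derived for short blocks, $r=o(m)$, from conditions such as (1). For short blocks, (2) forces $k\,\alpha(m)\to0$. When $m=\lceil n^\gamma\rceil$, this means $\alpha(h)=o(h^{1-1/\gamma})$.

General limit theorems for strongly mixing arrays, such as Rio's [Ri], also use polynomial rates. Denker's criterion [De] needs no rate, but assumes uniform integrability of the squared normalized sums. Logarithmic rates are known under the stronger $\rho$-mixing condition [Ib, Ut, Ha]. Results for max-stable series [OR], tail adversarially stable series [Zh, BZ] and long memory linear series [SOS] use special structure and are not comparable with ours.

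## 2. New results

Our mixing condition is
$$\textbf{(A)}\qquad \Delta_n:=\sum_{i\ge0:\ 2^{2^i}\le k}\big(2^i\,\alpha(2^{2^i}m)\big)^{1/2}\to0 .$$
It follows from either of these two conditions:

**(A1)** $\alpha(m)\log k\to0$.

**(A2)** $\alpha(h)=O\big((\log h)^{-1}(\log\log h)^{-2-\epsilon}\big)$ for some $\epsilon>0$.

For (A1), sum a geometric series. For (A2), use dominated convergence. Note that (A2) places no restriction on $m$.

We use two second-moment conditions, the second depending on a sequence $r=r_n\to\infty$.

**(V)** For some $V<\infty$ and all large $n$, $\operatorname{Var}(\xi_1+\dots+\xi_\ell)\le V\ell/m$ for all $\ell\le n$.

**C($r$)** $\displaystyle\lim_{H\to\infty}\limsup_n\ m\sum_{h=H}^{r}\operatorname{Cov}(\xi_0,\xi_h)^+=0$.

**Theorem 1.** *Assume (R) and (A).*

*(a) Under (V), $\sigma^2<\infty$. Every subsequential limit law of $S_n$ is infinitely divisible, with a Gaussian component of variance at least $\sigma^2$.*

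*(b) If (V) holds and $\limsup\operatorname{Var}S_n\le\sigma^2$, then $S_n\Rightarrow N(0,\sigma^2)$ and $\operatorname{Var}S_n\to\sigma^2$.*

*(c) C($n$) implies the hypotheses of (b).*

For $m=\lceil n^\gamma\rceil$ with $0<\gamma<1$, the rate $\alpha(h)=o(1/\log h)$ is therefore sufficient. It cannot be weakened, even if all covariances vanish.

**Theorem 2.** *Let $\gamma\in(0,1)$ and $\varepsilon>0$. There is a strictly stationary, pairwise independent sequence with $P(X_t>x)=1/x$ for $x\ge1$ and*
$$\limsup_{h\to\infty}\alpha(h)\log h\le\varepsilon,$$
*such that, for $m=\lceil n^\gamma\rceil$ and $\xi_t=1\{X_t>m\}$, a subsequence of $S_n$ converges to a nondegenerate, non-normal law.*

By pairwise independence, this sequence is regularly varying with limit measures on the axes. It satisfies (R), C($n$) and $\operatorname{Var}S_n\to\sigma^2=1$.

Theorem 1 has the following consequences.

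**Corollary 3.** *Theorem 3.2 of [DM] holds under (M) alone. Both further conditions can be deleted.*

**Corollary 4.** *Assume (R), (A), C($r$) and (2), for some $l=o(r)$ and $r=o(n)$. Then $S_n\Rightarrow N(0,\sigma^2)$.*

If $r=o(m)$, then (2) implies (A1), and (1) implies C($r$). So Corollary 4 contains the short-block theorem for $S_n$ and extends it to blocks of any length.

For the extremogram itself, let $(X_t)$ be regularly varying with marginal limit measure $\mu$. Let $A,B$ be $\mu$-continuity sets bounded away from zero, with $\mu(A)>0$. For $0\le i\le h_0$ put
$$\xi^*_t=1\{X_t/a_m\in A\},\qquad \xi_t^i=\xi_t^*\,1\{X_{t+i}/a_m\in B\},$$
$$\hat\rho(i)=\frac{\sum_{t=1}^{n-i}\xi^i_t}{\sum_{t=1}^n\xi^*_t},\qquad \rho_m(i)=\frac{E\xi_0^i}{E\xi_0^*}\to\rho(i).$$
By regular variation, $\tau_h^{ab}=\lim mE\xi_0^a\xi_h^b$ exists for $a,b\in\{*,0,\dots,h_0\}$ and $h\in\mathbb Z$.

**Corollary 5.** *Assume (A), and assume C($n$) for each of the cross-covariances $\operatorname{Cov}(\xi_0^a,\xi_h^b)$. Both assumptions hold under (M). Then*
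$$\sqrt k\,\big(\hat\rho(i)-\rho_m(i)\big)_{0\le i\le h_0}\Rightarrow\Big(\frac{G^i-\rho(i)G^*}{\mu(A)}\Big)_{0\le i\le h_0},$$
*where $G$ is centered Gaussian with $EG^aG^b=\sum_{h\in\mathbb Z}\tau_h^{ab}$.*

These results are finite-dimensional and use the pre-asymptotic centering of [DM]. Optimality is proved for $m=\lceil n^\gamma\rceil$. I do not claim that the iterated logarithm in (A2) is needed.

**Idea of the proof.** On blocks of length comparable to $m$, a variance $\sigma^2$ is already carried by bounded values of the block sum. There are about $\log_2k$ doublings from this scale to $n$, and each changes the variance by the covariance of two adjacent blocks. This doubling recursion is classical for $\rho$-mixing [Ib]. The new step is a system of weights that truncates all scales at once, so that Grothendieck's inequality bounds the covariances at many scales jointly.

## 3. Standard tools

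We write $\alpha(\mathcal A,\mathcal B)$ for the strong mixing coefficient of two $\sigma$-fields. It is at most their maximal correlation.

**(T1)** If the $\sigma$-fields $\mathcal A_i\vee\mathcal B_i$, $i\ge1$, are independent, then $\alpha(\bigvee\mathcal A_i,\bigvee\mathcal B_i)\le\sum\alpha(\mathcal A_i,\mathcal B_i)$ [Br2, Theorem 5.1].

**(T2)** (Volkonskii–Rozanov.) Let $\eta_1,\dots,\eta_N$ be complex variables of modulus at most one, depending on successive blocks of $(X_t)$ separated by gaps of length at least $g$. Then $|E\prod\eta_i-\prod E\eta_i|\le16N\alpha(g)$.

**(T3)** If $U,W$ are random vectors with Euclidean norms at most $u,w$, and $EU=0$, then
$$|E\langle U,W\rangle|\le8\,uw\,\alpha(\sigma(U),\sigma(W)).$$

The dimension-free inequality (T3) goes back to Dehling and Philipp [DP]. To check the constant, take finite partitions $(E_i)$, $(F_j)$ in the two $\sigma$-fields and put $a_{ij}=P(E_i\cap F_j)-P(E_i)P(F_j)$. Then $|\sum a_{ij}s_it_j|\le4\alpha$ for real $|s_i|,|t_j|\le1$. Grothendieck's inequality, whose real constant is less than 2, gives $|\sum a_{ij}\langle x_i,y_j\rangle|\le8\alpha$ for vectors in the unit ball. Now approximate $U,W$ by simple functions.

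## 4. Truncated variance persists across scales

In this section $(Y_t)$ is any real strictly stationary sequence that has the same law as $(-Y_t)$. Its mixing coefficients are $\alpha_Y$. For an interval $I$ of integers put
$$Y(I)=\sum_{t\in I}Y_t,\qquad Z(I)=Y(I)/\sqrt{|I|}.$$
Fix integers $\ell,J\ge1$. Put $\ell_j=2^j\ell$ and $Z_j=Z((0,\ell_j])$.

**Proposition 6.** *Suppose $EZ(I)^2\le V$ whenever $|I|\le\ell_J$. Let $\lambda_0\ge\dots\ge\lambda_{J-1}>0$. Partition $\{0,\dots,J-1\}$ into sets $W_i$ on which $\lambda_j$ has a constant value $\Lambda_i$. Choose integers $g_i$ with $1\le g_i\le\ell_j$ for all $j\in W_i$. Then, for every $K>0$,*
$$E\big[Z_J^2e^{-\lambda_{J-1}Z_J^2}\big]\ge E\min(Z_0^2,K)-14KV\sum_j\lambda_j-52\sum_i\frac{\alpha_Y(g_i)}{\Lambda_i}-V\sum_i\sum_{j\in W_i}\sqrt{\frac{g_i}{\ell_j}}.$$

**Proof.**

*Step 1: the weights.* For $0\le j\le J$, let $\mathcal D_j$ be the partition of the root $(0,\ell_J]$ into intervals of length $\ell_j$. We call these the dyadic intervals of level $j$. The parent of $I$ is denoted by $\hat I$.

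Let $I\in\mathcal D_{j+1}$, $0\le j<J$, have halves $I^-=(c-\ell_j,c]$ and $I^+=(c,c+\ell_j]$. We call $c=c(I)$ its midpoint. For $j<i<J$, let $(p_i,q_i]\in\mathcal D_i$ be the interval containing $I$.

Let $\mathcal P_I$ be the partition of the root formed by $I^-$, $I^+$ and the siblings of the intervals $(p_i,q_i]$. Let $\mathcal P_I^-$ and $\mathcal P_I^+$ consist of its cells to the left and to the right of $c$. Each contains at most one cell of each level.

For $j<i<J$ define, with maxima over dyadic $I'$ such that $I\subseteq I'\subseteq(p_i,q_i]$,
$$M_i^+=\ell_i^{-1/2}\max_{I'}\big|Y((q_i,\,c(I')+\ell_i])\big|,\qquad M_i^-=\ell_i^{-1/2}\max_{I'}\big|Y((c(I')-\ell_i,\,p_i])\big|.$$
Finally, put
$$b_I^\pm=\sum_{Q\in\mathcal P_I^\pm}\lambda_{\operatorname{level}(Q)}Z(Q)^2+\sum_{j<i<J}\lambda_i(M_i^\pm)^2,\qquad w_I=e^{-b_I^--b_I^+}.$$
Here $b_I^-$ is an even function of $(Y_t)_{t\le c}$, and $b_I^+$ is an even function of $(Y_t)_{t>c}$. The variables in $I^+$ enter $b_I^+$ only through the term $\lambda_jZ(I^+)^2$.

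*Step 2: three properties of the weights.* First,
$$w_I\le w_{\hat I},\qquad w_{\rm root}\le e^{-\lambda_{J-1}Z_J^2}. \tag{3}$$
Indeed, $Z(I)^2\le Z(I^-)^2+Z(I^+)^2$, which gives the second inequality. For the first, note that $\mathcal P_I$ arises from $\mathcal P_{\hat I}$ by splitting $I$, and that $\lambda_j\ge\lambda_{j+1}$. Passing from $\hat I$ to $I$ also enlarges the families in the maxima and adds nonnegative terms.

Second,
$$E(1-w_I)\le E(b_I^-+b_I^+)\le14V\sum_{i=0}^{J-1}\lambda_i. \tag{4}$$
The cells contribute at most $2V\sum\lambda_i$. The interval in $M_i^\pm$ has length $\ell_i/2$ when $I'=(p_i,q_i]$. As $I'$ descends to $I$, one endpoint moves by $\ell_i/4,\ell_i/8,\dots$. Hence $\|M_i^\pm\|_2\le\sqrt V\sum_{s\ge1}2^{-s/2}\le\sqrt{6V}$, and (4) follows.

Third, for every realization,
$$\sum_{i=j}^{J-1}\lambda_iZ((c,c+\ell_i])^2\le13\,b_I^+,\qquad \sum_{i=j}^{J-1}\lambda_iZ((c-\ell_i,c])^2\le13\,b_I^-. \tag{5}$$
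To prove this, let $z_l=|Z(Q)|$ if $\mathcal P_I^+$ has a cell $Q$ of level $l$, and $z_l=0$ otherwise. Put $M_j^+=0$. For $i>j$, the interval $(c,q_i]$ is the union of the cells of $\mathcal P_I^+$ of levels below $i$. Since $(\lambda_i)$ is nonincreasing, for every $i\ge j$
$$\sqrt{\lambda_i}\,|Z((c,c+\ell_i])|\le\sum_{l=j}^i2^{(l-i)/2}\sqrt{\lambda_l}\,z_l+\sqrt{\lambda_i}\,M_i^+.$$
Convolution with $(2^{-s/2})_{s\ge0}$ has norm at most $2+\sqrt2$ on square-summable sequences, and $(2+\sqrt2)^2+1<13$. The Minkowski and Cauchy–Schwarz inequalities give the first half of (5). The second half is symmetric.

*Step 3: telescoping.* Multiply the identity
$$2Y(I^-)Y(I^+)=Y(I)^2-Y(I^-)^2-Y(I^+)^2$$
by $w_I$, and sum over all dyadic $I$ of level at least one. If $I$ has level strictly between $0$ and $J$, the resulting coefficient of $Y(I)^2$ is $w_I-w_{\hat I}\le0$. Dropping these terms and dividing by $\ell_J$ gives
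$$w_{\rm root}Z_J^2\ \ge\ \frac1{|\mathcal D_0|}\sum_{I\in\mathcal D_0}w_{\hat I}Z(I)^2+\sum_{j=0}^{J-1}\frac1{|\mathcal D_{j+1}|}\sum_{I\in\mathcal D_{j+1}}w_IZ(I^-)Z(I^+). \tag{6}$$
For $0\le w\le1$ we have $wz^2\ge\min(z^2,K)-K(1-w)$. So by (4), the first term on the right has mean at least $E\min(Z_0^2,K)-14KV\sum\lambda_j$.

*Step 4: the cross terms.* For each $j$ choose $I_j\in\mathcal D_{j+1}$ maximizing $|E[w_IZ(I^-)Z(I^+)]|$. Let $F_j^\pm$ be the functional $e^{-b^\pm_{I_j}}Z(I_j^\pm)$ evaluated on the shifted sequence $(Y_{t-c(I_j)})_t$. This moves all the chosen midpoints to $0$. By stationarity, the mean of the last term of (6) is at least $-\sum_j|EF_j^-F_j^+|$.

Each $F_j^-$ is an odd function of $(Y_t)_{t\le0}$, so $EF_j^-=0$. Also $\|F_j^-\|_2\le\sqrt V$. Put $x_i=\lambda_iZ_i^2$. By (5), for every real sequence $(Y_t)$,
$$\sum_j\lambda_j(F_j^+)^2\le\sum_jx_j\exp\Big(-\frac2{13}\sum_{i=j}^{J-1}x_i\Big)\le\int_0^\infty e^{-2x/13}\,dx=\frac{13}2. \tag{7}$$
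The same bound holds for the $F_j^-$.

Fix $i$. For $j\in W_i$, let $\tilde F_j^+$ be $F_j^+$ evaluated after replacing $Y_1,\dots,Y_{g_i}$ by zero. It depends only on $(Y_t)_{t>g_i}$. By (7), the vectors $(F_j^-)_{j\in W_i}$ and $(\tilde F_j^+)_{j\in W_i}$ have squared norms at most $13/(2\Lambda_i)$. Multiply the coordinates of one vector by suitable deterministic signs and apply (T3). This gives
$$\sum_{j\in W_i}|EF_j^-\tilde F_j^+|\le52\,\alpha_Y(g_i)/\Lambda_i.$$

It remains to compare $F_j^+$ with $\tilde F_j^+$. The variable $F_j^+$ equals $Z_je^{-\lambda_jZ_j^2}$ times a factor in $(0,1]$ that depends only on $(Y_t)_{t>\ell_j}$. The map $z\mapsto ze^{-\lambda z^2}$ is 1-Lipschitz. Hence $|F_j^+-\tilde F_j^+|\le|Y((0,g_i])|/\sqrt{\ell_j}$, and
$$|EF_j^-(F_j^+-\tilde F_j^+)|\le V\sqrt{g_i/\ell_j}.$$
Taking expectations in (6) and using (3) completes the proof. ∎

## 5. Proof of Theorem 1

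We begin with the smallest scale.

**Lemma 7.** *Assume (R). Let $\ell\to\infty$ with $\ell=O(m)$. Suppose $U=\xi_1+\dots+\xi_\ell$ has variance $O(\ell/m)$. Then*
$$\lim_{L\to\infty}\liminf_n\frac m\ell E(U\wedge L)^2\ge\sigma^2.$$

**Proof.** Let $Q=\sum_{1\le s,t\le\ell,\ |s-t|\le H}\xi_s\xi_t$. Then $Q\le U^2$ and $Q\le(2H+1)U$. Considering the cases $U\le L$ and $U>L$ separately gives
$$(U\wedge L)^2\ge Q-(2H+1)U^2/L.$$
Now $(m/\ell)EU^2=O(1)$ and $(m/\ell)EQ\to\tau_0+2\sum_{h=1}^H\tau_h$. Let $n$, then $L$, then $H$ tend to infinity. ∎

**Proof of (a).** Fix $s<\sigma^2$. Let $(\xi'_t)$ be an independent copy of $(\xi_t)$, and put
$$Y_t=\sqrt{m/2}\,(\xi_t-\xi_t').$$
This sequence is symmetric, $\alpha_Y\le2\alpha$ by (T1), and $EZ(I)^2\le V$ for $|I|\le n$.

*Step 1: choice of parameters.* Fix $\delta,\epsilon\in(0,1)$, and let $\ell=\lceil\delta m\rceil$. Put $j_i=2^i-1$, and let $i_*$ be the largest $i$ with $2^{j_i}\ell\le n$. For $0\le i\le i_*$ define
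$$W_i=\{j:j_i\le j<j_{i+1}\},\qquad g_i=\lfloor\delta\,2^{j_i/2}\ell\rfloor,\qquad\Lambda_i=\big(2^{-i}\alpha(g_i)\big)^{1/2}+\epsilon4^{-i}.$$
The $\Lambda_i$ are decreasing. We claim that
$$D_n:=\sum_{i\le i_*}\big(2^i\alpha(g_i)\big)^{1/2}\to0.$$
Condition (A) implies $\alpha(h)\to0$, so each fixed term tends to zero. For some $i_0=i_0(\delta)\ge2$, all large $n$ and $i_0\le i\le i_*$, we have
$$g_i\ge2^{2^{i-2}}m,\qquad 2^{2^{i-2}}\le(2k/\delta)^{1/4}\le k.$$
These terms therefore sum to at most $2\Delta_n$, which proves the claim.

The definitions give
$$\sum_i|W_i|\Lambda_i\le D_n+2\epsilon,\qquad\sum_i\frac{\alpha(g_i)}{\Lambda_i}\le D_n,\qquad\sum_i\sum_{j\in W_i}\sqrt{\frac{g_i}{\ell_j}}\le\sqrt\delta\sum_{j\ge0}2^{-j/4}\le7\sqrt\delta. \tag{8}$$

Write $\Lambda=\Lambda_{i_*}$ and $g=g_{i_*}$. Then $\Lambda\le2$, $1/\Lambda=O(\log^2k)$ and $g/n=O(k^{-1/2})$. Choose $\omega_n\to\infty$ with $\omega_n\le\log k$ and $\omega_nD_n\to0$. Let $J$ be the largest integer with $\ell_J\le n\Lambda/\omega_n$, and put $N=\lfloor n/\ell_J\rfloor$. For large $n$ we have $J\ge1$, $\ell_J\le n$ and $\omega_n/\Lambda-1\le N\le2\omega_n/\Lambda$. Thus
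$$N\to\infty,\qquad N\Lambda\to\infty,\qquad N\alpha(g)\to0,\qquad N\sqrt{g/n}\to0. \tag{9}$$

*Step 2: truncated variance at scale $\ell_J$.* Let $U,U'$ be the sums of $\xi_t,\xi_t'$ over $(0,\ell]$. For $L>0$ and $K=L^2/\delta$,
$$\min(Z_0^2,K)\ge\frac m{2\ell}(U\wedge L-U'\wedge L)^2.$$
Consequently
$$E\min(Z_0^2,K)\ge\frac m\ell E(U\wedge L)^2-\frac\ell m(mE\xi_0)^2.$$
Apply Proposition 6, with the sets $W_i$ restricted to $j<J$. Since $\lambda_{J-1}\ge\Lambda$, (8) gives
$$\liminf_nE\big[Z_J^2e^{-\Lambda Z_J^2}\big]\ge\liminf_n\frac m\ell E(U\wedge L)^2-\delta\sup_n(mE\xi_0)^2-28KV\epsilon-7V\sqrt\delta.$$
Choose $\delta$ small, then $L$ large by Lemma 7, then $\epsilon$ small. We obtain
$$\liminf_nE\big[Z_J^2e^{-\Lambda Z_J^2}\big]\ge s. \tag{10}$$

*Step 3: from scale $\ell_J$ to scale $n$.* Let $\phi_n$ be the characteristic function of $S_n$, and let $\chi_n$ be that of
$$\Big(\frac m{N\ell_J}\Big)^{1/2}\sum_{t=1}^{\ell_J}(\xi_t-E\xi_t).$$
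We claim that for each $u$,
$$\phi_n(u)=\chi_n(u)^N+o(1). \tag{11}$$
By (V), discarding the indices above $N\ell_J$ and replacing $n$ by $N\ell_J$ in the normalization changes $S_n$ by $o(1)$ in $L^2$. By (9), $g<\ell_J$ for large $n$. Delete the last $g$ terms of each of the $N$ blocks. By Minkowski's inequality this costs $O(N\sqrt{g/n})$ in $L^2$, both for the actual blocks and for independent copies of them. Now (T2) and (9) give (11).

We have $|\chi_n(u)|^2=E\cos(uZ_J\sqrt{2/N})$. Also $1-\cos x\ge(1-\eta^2)x^2/2$ for $|x|\le\eta<1$. Hence, for $u\ne0$,
$$\begin{aligned}N(1-|\chi_n(u)|^2)&\ge(1-\eta^2)u^2\,E\big[Z_J^2;\ 2u^2Z_J^2\le\eta^2N\big]\\&\ge(1-\eta^2)u^2\Big(E\big[Z_J^2e^{-\Lambda Z_J^2}\big]-Ve^{-\eta^2N\Lambda/(2u^2)}\Big).\end{aligned}$$
Combine this with $|\chi_n|^{2N}\le\exp(-N(1-|\chi_n|^2))$ and (9)–(11). Letting $\eta\downarrow0$ and then $s\uparrow\sigma^2$ yields
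$$\limsup_n|\phi_n(u)|\le e^{-\sigma^2u^2/2}\qquad(u\ne0). \tag{12}$$

*Step 4: the limit laws.* By (V), $(S_n)$ is tight. Let $\phi$ be the characteristic function of a subsequential limit. This law has mean zero and variance $v\le\limsup\operatorname{Var}S_n\le V$. By (11) and Khinchin's theorem, it is infinitely divisible. Kolmogorov's representation gives
$$\log\phi(u)=\int\frac{e^{iux}-1-iux}{x^2}\,\Theta(dx)$$
for a measure $\Theta$ of total mass $v$. By dominated convergence and (12), the variance of the Gaussian component is
$$\Theta(\{0\})=\lim_{u\to\infty}\big(-2u^{-2}\log|\phi(u)|\big)\ge\sigma^2.$$
In particular $\sigma^2\le V$. This proves (a).

**Proof of (b).** Now $\sigma^2\le\Theta(\{0\})\le v\le\sigma^2$, so every subsequential limit is $N(0,\sigma^2)$. Fatou's lemma gives $\liminf\operatorname{Var}S_n\ge\sigma^2$.

**Proof of (c).** By (R), $m\operatorname{Cov}(\xi_0,\xi_h)\to\tau_h\ge0$ for each $h$. Thus C($r$) implies $\sigma^2<\infty$ and
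$$\max_{\ell\le r}\frac m\ell\operatorname{Var}(\xi_1+\dots+\xi_\ell)\le mE\xi_0^2+2m\sum_{h=1}^r\operatorname{Cov}(\xi_0,\xi_h)^+\to\sigma^2. \tag{13}$$
Take $r=n$. ∎

## 6. Proofs of the corollaries

**Corollary 3.** Condition (M) implies $\sum\alpha(h)<\infty$. Hence $\alpha(h)=o(1/h)$, and (A2) holds. Bound $\operatorname{Cov}(\xi_0,\xi_h)^+$ by $E\xi_0\xi_h$ for $h\le r$, and by $\alpha(h)$ for $h>r$. Then (M) gives C($n$), and Theorem 1 applies. ∎

**Corollary 4.** Passing to subsequences, we may assume that $r/m\to\infty$ or that $r=O(m)$. In the second case, divide $r$ by a sufficiently slowly diverging sequence. This preserves the hypotheses and gives $r=o(m)$.

Cut the sample into $N=\lfloor n/r\rfloor$ blocks of length $r$. The remainder is negligible by (13). Consider the last $l$ terms of each block. By (T2) and (2), their total contribution to $S_n$ has the same limit law as if these pieces were independent. In the independent case it has variance $O(l/r)$, so it tends to zero in probability.

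Apply (T2) to the shortened blocks. It follows that we may replace $S_n$ by $k^{-1/2}\sum_{i\le N}(U_i-EU_i)$, where the $U_i$ are independent copies of $U=\xi_1+\dots+\xi_r$. It remains to check convergence of the variance and Lindeberg's condition.

If $r/m\to\infty$, apply Theorem 1 with sample size $r$. Condition (A) is inherited, because its sum has fewer terms. Thus $\sqrt{m/r}\,(U-EU)\Rightarrow N(0,\sigma^2)$ with convergence of variances. The squares are therefore uniformly integrable, which gives Lindeberg's condition.

If $r=o(m)$, then $(m/r)(EU)^2\to0$. Lemma 7 and (13) give $(m/r)EU^2\to\sigma^2$ and
$$\lim_{L\to\infty}\limsup_n\frac mrE[U^2;U>2L]\le\frac43\lim_{L\to\infty}\limsup_n\frac mrE\big[U^2-(U\wedge L)^2\big]=0.$$
Since $k\to\infty$, Lindeberg's condition follows. ∎

**Corollary 5.** First assume (M). Since $\xi^a_t\le\xi_t^*$, we can bound $\operatorname{Cov}(\xi_0^a,\xi_h^b)^+$ by

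* $E\xi_0^*\xi_h^*$ for $h\le r$;
* $(E\xi_0^*)^2+\alpha(r)$ for $r<h\le r+h_0$;
* $\alpha(h-h_0)$ for $h>r+h_0$.

So the covariance assumption holds. Condition (A) was checked above.

Now assume only the stated hypotheses. The stacked sequence $(X_t,\dots,X_{t+h_0})$ satisfies (A), because $2^{2^i}m-h_0\ge2^{2^{i-1}}m$ for $i\ge1$ and large $n$, and the term $i=0$ tends to zero. Theorem 1 applies to every convex combination of the $\xi^a$.

Let $S_n^a$ be the normalized sum for $\xi^a$, and put $\Sigma_{ab}=\sum_{h\in\mathbb Z}\tau_h^{ab}$. Any subsequential limit $G$ of $(S_n^a)_a$ satisfies $\langle z,G\rangle\sim N(0,z^\top\Sigma z)$ for all $z$ with nonnegative coordinates. Its marginals are normal, so $Ee^{\langle z,G\rangle}$ is finite and analytic everywhere. This function equals $e^{z^\top\Sigma z/2}$ on an orthant, hence everywhere. Thus $(S_n^a)_a\Rightarrow N(0,\Sigma)$.

Finally,
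$$\sqrt k\,(\hat\rho(i)-\rho_m(i))=\frac{S_n^i-\rho_m(i)S_n^*+O(k^{-1/2})}{k^{-1}\sum_{t=1}^n\xi_t^*},$$
and the denominator tends to $\mu(A)$ in probability. ∎

## 7. Proof of Theorem 2

As in the counterexamples of Herrndorf [He] and Bradley [Br1], part of the variance will be carried by rare large clusters. Here we remove variance through weak negative correlations spread over about $\log n$ scales, and restore it through clusters of size $\sqrt k$.

We use two more classical facts.

* For jointly Gaussian families, the maximal correlation of the generated $\sigma$-fields equals that of the linear spans (Kolmogorov–Rozanov [KR]).
* Hilbert's inequality: $\sum_{s\le0<t}|u_sv_t|/(t-s)\le\pi\|u\|_2\|v\|_2$.

**Lemma 8.** *Fix $0<\kappa\le1/20$, and let $m=\lceil n^\gamma\rceil$. For all large $n$ there is a strictly stationary, pairwise independent, $\{0,1\}$-valued sequence $B=B^{(n)}$ with $P(B_t=1)=1/m$ such that:*

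*(i) $\alpha_B(1)\le C_0\kappa/\log n$, where $C_0$ is an absolute constant;*

*(ii) $\alpha_B(h)\le1/h$ for $h\ge n^3$;*

*(iii) no subsequential limit of $k^{-1/2}\sum_{t=1}^n(B_t^{(n)}-1/m)$ is normal or degenerate.*

**Proof.** Put $q=1/m$ and $\eta=\kappa/\log n$. Fix $a,b$ with $\max(\gamma,1/2)<a<b<1$. All estimates below are for large $n$.

*Step 1: a negatively correlated sequence.* Let $(G_j)$ be a stationary sequence of standard Gaussian variables, with correlation $-\eta/j$ at lags $1\le j\le n$ and zero at larger lags. It exists because $2\eta\sum_{j\le n}1/j\le1/2$. The same bound gives $\operatorname{Var}(\sum u_jG_j)\ge\|u\|_2^2/2$. By the two facts above, the maximal correlation between $(G_j)_{j\le0}$ and $(G_j)_{j>0}$ is at most $2\pi\eta$.

Independently of $G$, select each integer with probability $q$, independently of the others. Enumerate the selected set $T$ as $\dots<T_0\le0<T_1<\dots$. Let $\zeta_t=1$ if $t=T_j$ for some $j$ with $G_j>0$, and let $\zeta_t=0$ otherwise. Given $T$, a time shift only shifts the index of $G$. So $\zeta$ is strictly stationary, and $E\zeta_t=q/2$.

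Let $E\in\sigma(\zeta_t,t\le0)$ and $F\in\sigma(\zeta_t,t\ge h)$, with $h\ge1$. The variables $P(E\mid T)$ and $P(F\mid T)$ are independent, since they depend on opposite halves of $T$. Given $T$, the covariance of $1_E$ and $1_F$ is at most $2\pi\eta$ in absolute value. It vanishes if $R_h:=|T\cap(0,h)|\ge n$.

The variable $R_h$ is binomial with parameters $h-1$ and $q$. For $h\ge n^3$ its mean is at least $h^{2/3}/2$, so Chernoff's bound gives $P(R_h<n)\le e^{-\sqrt h}$. Therefore
$$\alpha_\zeta(1)\le2\pi\eta,\qquad\alpha_\zeta(h)\le e^{-\sqrt h}\quad(h\ge n^3). \tag{14}$$

The Gaussian orthant formula gives, for $h\ge1$,
$$c(h):=-\operatorname{Cov}(\zeta_0,\zeta_h)=\frac{q^2}{2\pi}E\Big[\arcsin\frac{\eta}{1+R_h};\ R_h<n\Big].$$
We have $E(1+R_h)^{-1}=(1-(1-q)^h)/(hq)$, and $x\le\arcsin x\le\pi x/2$ on $[0,1]$. Hence
$$0\le c(h)\le\frac{q\eta}{4h},\qquad c(h)\ge\frac{q\eta}{4\pi}\min(1/h,q)\ \ (h\le n),\qquad c(h)\le e^{-\sqrt h}\ \ (h\ge n^3). \tag{15}$$
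Put $v(h)=-\log\big(1-c(h)/(1-q/2)^2\big)$. Then $c(h)\le v(h)\le2c(h)$, so $\sum_{h\ge1}v(h)\le2\kappa q$. By definition,
$$P(\zeta_0=\zeta_h=0)=(1-q/2)^2e^{-v(h)}. \tag{16}$$

*Step 2: exact cancellation of the correlations.* We add three systems of finite subsets of $\mathbb Z$, called grains. All Poisson counts and random choices below are independent of each other and of $\zeta$.

**Large grains.** Put $K=\lceil\sqrt k\rceil$ and $\nu=q\eta/(8\pi K^2)$. For each power of two $D\in[n^a,n^b]$ and each $t\in\mathbb Z$, take a Poisson($\nu$) number of uniformly random $K$-element subsets of the window $(t,t+D]$. The mean number of large grains containing both $0$ and $h$ is
$$v_1(h)=\nu\sum_D(D-h)^+\frac{K(K-1)}{D(D-1)}\le2\nu K^2\min(1/h,n^{-a}).$$
It vanishes for $h\ge n^b$. Since $n^{-a}\le q$, (15) gives $v_1(h)\le c(h)\le v(h)$ for all $h\ge1$.

**Pairs.** Take each set $\{t,t+h\}$, $h\ge1$, a Poisson number of times, with mean $v_2(h)=v(h)-v_1(h)$.

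**Singletons.** Take each set $\{t\}$ a Poisson($v_0$) number of times. Choose $v_0$ so that the mean number of all grains containing a given site is
$$\Gamma=\log\frac{1-q/2}{1-q}\ge q/2.$$
Large grains contribute $O(q/K)$ to this mean, and pairs contribute at most $4\kappa q$. So $v_0\ge q/4$.

Let $B_t=1$ if $\zeta_t=1$ or $t$ lies in a grain, and let $B_t=0$ otherwise. Then $P(B_t=0)=(1-q/2)e^{-\Gamma}=1-q$. The probability that no grain meets $\{0,h\}$ is $e^{-2\Gamma+v(h)}$. With (16), this gives $P(B_0=B_h=0)=(1-q)^2$. So $B$ is pairwise independent.

*Step 3: mixing.* By (T1), we may treat separately $\zeta$, the large grains, and the pairs together with the singletons.

The probability that a large grain meets both $(-\infty,0]$ and $[1,\infty)$ is at most $2\nu n^b\le\eta$. Deleting such grains makes the two sides independent. So large grains contribute at most $3\eta$ to $\alpha_B(1)$.

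Pairs lying entirely on one side contribute nothing, again by (T1). Let $N_t$ count the singletons at $t$ and the pairs that contain $t$ and meet both sides. On each side, the $N_t$ are independent Poisson variables with means $\mu_t\ge q/4$. For $s\le0<t$,
$$0\le\operatorname{Cov}(N_s,N_t)=v_2(t-s)\le\frac{q\eta}{2(t-s)}.$$

For a real sequence $u$ with finite support contained in one side, put $\mathcal E(u)=\prod_t(1+u_t)^{N_t}e^{-\mu_tu_t}$. Whether $u,u'$ are supported on the same side or on opposite sides, the Poisson generating function gives
$$E\,\mathcal E(u)\mathcal E(u')=\exp\Big(\sum_{s,t}u_su_t'\operatorname{Cov}(N_s,N_t)\Big).$$
Let $(\tilde N_t)$ be centered Gaussian with the same covariances as $(N_t)$. The variables $\exp(\sum u_t\tilde N_t-\frac12\sum\mu_tu_t^2)$ have the same inner products as the $\mathcal E(u)$. In both systems, the exponentials of one side include the constant 1 and span a dense subspace of the $L^2$ space of that side. Hence the two systems have the same maximal correlation between their sides.

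By the Kolmogorov–Rozanov theorem and Hilbert's inequality, this correlation is at most $\pi(q\eta/2)/(q/4)=2\pi\eta$. Together with (14), this proves (i).

For $h\ge n^3$, the mean number of grains meeting both $(-\infty,0]$ and $[h,\infty)$ is at most
$$\sum_{l\ge h}l\,v(l)\le2\sum_{l\ge h}le^{-\sqrt l}.$$
Delete these grains as above and use (14). This proves (ii).

*Step 4: the limit.* Let $\Pi_n$ be the number of large grains whose window $(t,t+D]$ has $0\le t<n$. It is Poisson, with mean tending to
$$\theta=\frac{\kappa(b-a)}{8\pi\log2}>0.$$
Large grains occur at rate $O(1/n)$ per site, and their windows have length at most $n^b$. So, with probability tending to one, these $\Pi_n$ windows are disjoint, lie in $[1,n]$, and are the only ones meeting $[1,n]$.

Let $B^0$ be constructed like $B$, but without the large grains. It is independent of them. The mean number of $t\in[1,n]$ that lie in a large grain and have $B_t^0=1$ is $O(Kq)=o(\sqrt k)$. Since $K\sim\sqrt k$,
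$$k^{-1/2}\sum_{t=1}^n(B_t-q)=k^{-1/2}\sum_{t=1}^n(B^0_t-q)+\Pi_n+o_P(1).$$
The left side has mean zero and variance at most one. Hence the first term on the right is tight. It is also independent of $\Pi_n$. Every subsequential limit therefore has Poisson($\theta$) as a convolution factor. By Cramér's decomposition theorem, it is neither normal nor degenerate. ∎

**Proof of Theorem 2.** Put $n_i=2^{2^i}$ for $i\ge i_0$, with $i_0$ large. Take the sequences $B^{(n_i)}$ mutually independent. Independently of them, let $(U_t)$ be i.i.d. uniform on $(0,1)$.

Let $L_t$ be the largest $i$ with $B_t^{(n_i)}=1$, or $0$ if there is none. It is finite almost surely by the Borel–Cantelli lemma. Let $\bar F$ be the survival function of $L_t+U_t$, which is continuous, and put
$$X_t=1/\bar F(L_t+U_t).$$
This sequence is strictly stationary and standard Pareto. It is pairwise independent, because the vectors $(U_t,(B_t^{(n_i)})_i)$, $t\in\mathbb Z$, are pairwise independent.

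By (T1) and Lemma 8,
$$\alpha(h)\le\sum_{i:\,n_i^3>h}\frac{C_0\kappa}{\log n_i}+\frac{\#\{i:n_i^3\le h\}}h\le\frac{6C_0\kappa+o(1)}{\log h}.$$
Choose $\kappa$ with $6C_0\kappa\le\varepsilon$.

Now take $n=n_i$. The events $\{X_t>m\}$ and $\{B_t^{(n)}=1\}$ both have probability $1/m$. Both lie in $\{L_t\ge i\}$, which has probability $(1+o(1))/m$. Their symmetric difference therefore has probability $o(1/m)$. By pairwise independence of the vectors above,
$$S_n-k^{-1/2}\sum_{t=1}^n(B_t^{(n)}-1/m)\to0\quad\text{in }L^2.$$
Tightness and Lemma 8(iii) finish the proof. ∎
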